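\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\gl{\mathfrak{gl}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Lb{\mathbf{L}}
\def\Vb{\mathbf{V}}
\def\Wc{\mathcal{W}}
\def\Ac{\mathcal{A}}
\def\Rc{\mathcal{R}}
\def\Sc{\mathcal{S}}
\def\Em{\mathbb{E}}
\def\Ym{\mathbb{Y}}
\def\Fm{\mathbb{F}}
\def\PW{\widetilde{W}}
\def\vac{|0\rangle}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}
\newtheorem*{theoa}{Theorem A}
\newtheorem*{theob}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[Gauss decomposition, W-algebras and instantons]
{Gauss decomposition, W-algebras and the equivariant cohomology of instanton moduli spaces}
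\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Schiffmann and Vasserot which identifies the localized equivariant homology of the moduli spaces of $U_r$-instantons with a Verma module of the $W$-algebra of $\gl_r$, and the sum of the fundamental classes with a Whittaker vector. We regard the quantum Miura operator as an infinite matrix. A Lax equation shows that its Gauss decomposition yields the operators which add and remove a box in the basis of fixed points. The Whittaker condition then follows from a dimension count.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Alday, Gaiotto and Tachikawa \cite{AGT} predicted that the instanton partition functions of $N=2$ gauge theories are conformal blocks. For the pure gauge theory, the block is the norm of a Whittaker vector \cite{Ga}. Schiffmann and Vasserot \cite{SV} proved this for the group $SU(r)$, by letting a $W$-algebra act on the equivariant homology of the instanton moduli spaces. They use a limit of degenerate double affine Hecke algebras, the cohomological Hall algebra of the commuting variety, and a coproduct obtained from the elliptic Hall algebra. Maulik and Okounkov \cite{MO} construct the action from stable envelopes and $R$-matrices. Braverman, Finkelberg and Nakajima \cite{BFN} treat all simply laced groups by hyperbolic restriction on Uhlenbeck spaces. All three arguments reduce to the Virasoro algebra by means of the Feigin--Frenkel theorem on screening operators. In this paper we give a direct proof of the main theorem of \cite{SV} which uses none of these tools.

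We first recall the statement. Fix $r\geqslant 1$. Let $M_{r,n}$ be the moduli space of framed torsion free sheaves on $\mathbb P^2$ of rank $r$ and second Chern class $n$. It carries an action of the torus $\mathbb T=(\C^\times)^2\times(\C^\times)^r$, with equivariant parameters $x,y,e_1,\dots,e_r$. Put
$$K=\C(x,y,e_1,\dots,e_r),\qquad
\Lb=\bigoplus_{n\geqslant 0}\Lb_n,\qquad
\Lb_n=H^{\mathbb T}_*(M_{r,n})\otimes_{\C[x,y,e_1,\dots,e_r]}K.$$
Let $(\bullet,\bullet)$ be the intersection pairing on $\Lb$, and let $f^*$ be the adjoint of an operator $f$. Set
$$\kappa=-y/x,\qquad \xi=1-\kappa,\qquad
\vec\varepsilon=(e_1,\dots,e_r)/x,\qquad \rho=(0,-1,\dots,1-r).$$
Let $W_1,\dots,W_r$ be the Miura generators of $W_k(\gl_r)$, and let $\PW_1,\dots,\PW_r$ be the corresponding quasi-primary generators, see Section \ref{sec:W}.

\begin{theo*}
(a) The algebra $W_k(\gl_r)$ of level $k=\kappa-r$ acts on $\Lb$. This module is the Verma module $M_\beta$ of highest weight $\beta=-(\vec\varepsilon+\xi\rho)/\kappa$, and it is irreducible.

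(b) The action is quasi-unitary for the intersection pairing: we have $\PW_{d,-l}^*=(-1)^{rl}\,\PW_{d,l}$ for all $d\in[1,r]$ and $l\in\Z$.

(c) The Gaiotto state $G=\sum_{n\geqslant 0}G_n$, where $G_n=[M_{r,n}]$, is a Whittaker vector: we have
$$W_{d,l}\,G=\PW_{d,l}\,G=\delta_{d,r}\,\delta_{l,1}\,\chi\, G,\qquad d\in[1,r],\quad l\geqslant 1,$$
with $\chi=y^{1-r}x^{-1}$ if $r\geqslant 2$ and $\chi=y^{-1}$ if $r=1$. This characterizes $G$ up to a scalar.
\end{theo*}

Thus Nekrasov's partition function, whose coefficients are the $(G_n,G_n)$, is the norm of a Whittaker vector.

The proof goes as follows. We start from the Fock module $\pi_\beta$ of $r$ free bosons, on which $W_k(\gl_r)$ acts through the Miura transform. The Miura operator is a differential operator in one variable whose coefficients act on $\pi_\beta$. After introducing a spectral parameter $u$, we write it as a matrix $P=(P_{mn})_{m,n\in\Z}$ in the basis of monomials. This matrix has a Gauss decomposition $P=\Em\,\Ym\,\Fm$, and we put
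$$E(u)=\Em_{-1,0},\qquad Y(u)=\Ym_{0,0},\qquad F(u)=\Fm_{0,-1}.$$

\begin{theoa}
There is a graded isomorphism $\pi_\beta\to\Lb$ under which $Y(u)$ is diagonal in the basis of fixed points, $E(u)$ adds a box and $F(u)$ removes a box, with the coefficients \eqref{eq:ops}.
\end{theoa}

The only computation with free fields needed for Theorem A is a Lax equation for one factor of the Miura operator. Comparing triangular parts turns it into a few relations between $E(u)$, $Y(u)$ and $F(u)$. On $\Lb$ the same relations are partial fraction expansions, and they suffice to compare the two spaces. Part (a) follows at once. Parts (b) and (c) are consequences of the following two formulas.

\begin{theob}
We have $P_{mn}^*=(-1)^{r(m-n)}P_{nm}$ for all $m,n$, and $P_{mn}\,G=\delta_{m,n+1}\,G$ for $m>n$.
\end{theob}

Four standard results are used without proof. Two are geometric: the localization theorem and the character of the tangent space at a fixed point. Two are algebraic: the Miura presentation of $W_k(\gl_r)$, with the PBW property of its Verma modules, and the construction of contragredient modules. They are stated below. No result of \cite{SV} is used.

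Several of the ideas come from earlier work. The closest is the paper \cite{Ne} of Negu\c t, who proves a K-theoretic analogue of the theorem by constructing the currents of the deformed $W$-algebra as LDU products in a shuffle algebra. We go in the opposite direction, from the Miura operator to its factors, so that the relations of the $W$-algebra never have to be checked. Gauss decompositions play a similar role for finite $W$-algebras \cite{BK}. For $r=1$ the diagonalization of $Y(u)$ is the theorem of Nazarov and Sklyanin \cite{NS}, see also \cite{MM}. Mickler \cite{Mi} has related the truncated $q$-Miura operator of any rank to the Hecke correspondence, taking as input \cite{Ne} and the identification of the Fock space with K-theory. The count of addable boxes in Lemma \ref{lem:inj} occurs in \cite{MM} and \cite{Mi}, and our use of it is modelled on minimal realizations in linear control theory. The Lax equation is a quantum counterpart of the Lax pairs of Benjamin--Ono type, compare \cite{LR}, and its Hamiltonian is the cubic operator of \cite{SV}, \cite{MO}. The formulas of Section \ref{sec:geom} are known. They go back to \cite{Ke} and \cite{SV}, and they are written in terms of $Y(u)$ in \cite{BMZ}. We include their proofs. For approaches to the AGT identities with matter through generalized Jack polynomials, see \cite{FLi} and \cite{YCWZ}.

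Section \ref{sec:W} is a reminder on $W_k(\gl_r)$. The relations are proved on $\pi_\beta$ in Section \ref{sec:miura} and on $\Lb$ in Section \ref{sec:geom}. Section \ref{sec:rep} contains Theorem A, the first formula of Theorem B, and parts (a), (b). The second formula and part (c) are proved in Section \ref{sec:gaiotto}.

\subsection{Notation}
All vector spaces are over $K$. We abbreviate
$$\hbar=x+y,\qquad \sigma=-xy,\qquad \gamma=\sigma/\hbar,\qquad Q=-\xi/\kappa=\hbar/y.$$
The coordinates of $\beta$ are then $\beta_i=e_i/y-(i-1)Q$. We also put
\begin{equation}\label{eq:zeta}
\zeta(u)=\frac{(u-x)(u-y)}{u(u-\hbar)}=1+\frac{\gamma}{u}-\frac{\gamma}{u-\hbar}=\zeta(\hbar-u).
\end{equation}
Rational functions of $u$ are identified with their expansions in $K((u^{-1}))$.

\section{The vertex algebra $W_k(\gl_r)$}\label{sec:W}

\subsection{The Miura generators}\label{sec:gen}
Let $\pi_0$ be the Heisenberg vertex algebra generated by the fields
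$$b^{(i)}(z)=\sum_{l\in\Z}b^{(i)}_lz^{-l-1},\qquad
[b^{(i)}_l,b^{(j)}_{-m}]=l\,\delta_{i,j}\,\delta_{l,m}/\kappa,\qquad i,j\in[1,r].$$
The field of a vector $v$ of weight $d$ is written $v(z)=\sum_l v_l\,z^{-l-d}$. Define $U_0=1,U_1,\dots,U_r$ by
\begin{equation}\label{eq:miura}
\big(Q\partial_z+b^{(1)}(z)\big)\cdots\big(Q\partial_z+b^{(r)}(z)\big)=\sum_{d=0}^rU_d(z)\,(Q\partial_z)^{r-d}.
\end{equation}
The normally ordered monomials in $U_1,\dots,U_r$ and their derivatives span a vertex subalgebra $\Wc=\bigoplus_{d\geqslant 0}\Wc_d$ of $\pi_0$, which is $W_k(\gl_r)$ for $k=\kappa-r$, see \cite{FLu}, \cite{AM}.

The generators used in \cite{SV} are slightly different. Put $J=U_1=\sum_ib^{(i)}$ and $h^{(i)}=b^{(i)}-J/r$. Let $\bar U_d$ be defined as $U_d$, using the normally ordered product of the $Q\partial_z+h^{(i)}(z)$. Then
$$W_1=J,\qquad W_d=-\kappa\,\bar U_d,\qquad d\in[2,r].$$
The field $J(z)$ commutes with the $h^{(i)}(z)$, and \eqref{eq:miura} is equal to $\sum_d\bar U_d(z):\!(Q\partial_z+J(z)/r)^{r-d}\!:$. So the two families of generators are related by a triangular substitution. Let $C\subset\Wc$ be the span of the derivatives and of the normally ordered products of two vectors of positive weight. We have
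\begin{equation}\label{eq:C}
\Wc_d\subset KU_d+C\quad(1\leqslant d\leqslant r),\qquad W_d\in-\kappa\, U_d+C\quad(2\leqslant d\leqslant r).
\end{equation}

\subsection{The modules $\pi_\beta$ and $M_\beta$}\label{sec:verma}
Let $\pi_\beta$ be the Fock module generated by a vector $\vac$ such that $b^{(i)}_l\vac=\delta_{l,0}\,\beta_i\vac$ for $l\geqslant 0$. It is $\N$-graded, with $b^{(i)}_{-l}$ of degree $l$. Its piece of degree $n$ has dimension $p_r(n)$, the number of $r$-partitions of $n$.

The Verma module $M_\beta$ is the universal $\N$-graded $\Wc$-module generated by a vector of degree zero on which $U_{1,0},\dots,U_{r,0}$ act by the same scalars as on $\vac$. It is spanned by the ordered monomials in the $U_{d,-l}$, $l\geqslant 1$, applied to this vector \cite[sec.~5.1]{Ara}. Hence its piece of degree $n$ has dimension at most $p_r(n)$.

\subsection{The quasi-primary generators}\label{sec:qp}
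This subsection is needed only to formulate and prove part (b). The algebra $\Wc$ contains the conformal vector of $\pi_0$ whose field is
$$\sum_lL_lz^{-l-2}=W_2(z)+\frac{\kappa}{2r}:\!J(z)^2\!:\;
=\frac\kappa2\sum_i\Big(:\!b^{(i)}(z)^2\!:+\,(r+1-2i)\,Q\,\partial_zb^{(i)}(z)\Big),$$
where $W_2=0$ if $r=1$. We have
\begin{equation}\label{eq:L1}
L_1b^{(i)}=-(r+1-2i)\,Q.
\end{equation}
Thus $L_1J=0$, so $L_{-1},L_0,L_1$ make $\bigoplus_{d>0}\Wc_d$ an $\mathfrak{sl}_2$-module with positive weights. Therefore $\Wc_d=(\Wc_d\cap\Ker L_1)\oplus L_{-1}\Wc_{d-1}$. Let $\PW_d$ be the first component of $W_d$. It differs from $W_d$ by a derivative, and it equals $W_d$ for $d\leqslant 2$.

Let $\vartheta$ be the automorphism $b^{(i)}\mapsto-b^{(r+1-i)}$ of $\pi_0$. It takes the operator $\sum_d\bar U_d(z)(Q\partial_z)^{r-d}$ to $(-1)^r$ times its formal adjoint, and it takes $J$ to $-J$. Hence $\vartheta(W_d)\in(-1)^dW_d+L_{-1}\Wc$. Since $\vartheta$ fixes the conformal vector, we get
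\begin{equation}\label{eq:qp}
L_1\PW_d=0,\qquad\vartheta(\PW_d)=(-1)^d\,\PW_d.
\end{equation}

\section{The Miura matrix}\label{sec:miura}

\subsection{The matrix $P$}
Put $w=z^{-1}$ and $\theta=w\partial_w$. Consider the following operators on $\pi_\beta$:
$$a^i_l=y\,b^{(i)}_l\quad(l\neq0),\qquad a^i_0=e_i,\qquad a_l=\sum_ia^i_l,\qquad a^i=\sum_{l\in\Z}a^i_l\,w^l.$$
We have $[a^i_l,a^j_{-m}]=\sigma\, l\,\delta_{i,j}\,\delta_{l,m}$. Set
$$P_i=u-\hbar\theta+a^i,\qquad P=P_1P_2\cdots P_r,\qquad P\,w^n=\sum_{m\in\Z}P_{mn}\,w^m.$$
The entry $P_{mn}$ is a polynomial in $u$ whose coefficients are operators of degree $n-m$ on $\pi_\beta$.

\begin{lem}
We have $P_{00}\vac=\prod_i(u+e_i)\vac$ and
\begin{equation}\label{eq:PU}
P_{mn}=\sum_{d=0}^ry^d\,U_{d,m-n}\prod_{j=d}^{r-1}\big(u+(j-n)\hbar\big),\qquad U_{0,l}=\delta_{l,0}.
\end{equation}
\end{lem}

\begin{proof}
Since the $r$ bosons commute, only their zero modes contribute to $P_{00}\vac$. Next, we have $yz\,(Q\partial_z+b^{(i)}(z))=-\hbar\theta+a^i-(i-1)\hbar$, and conjugation by $z^{r-i}$ subtracts $(r-i)\hbar$ from this operator. So $y^rz^r$ times the left hand side of \eqref{eq:miura} is the value of $P$ at $u=(1-r)\hbar$. The same multiple of the right hand side is
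$$\sum_{d,l}y^d\,U_{d,l}\,w^l\prod_{j=0}^{r-d-1}(-\hbar\theta-j\hbar).$$
Now substitute $u+(r-1)\hbar-\hbar\theta$ for $-\hbar\theta$.
\end{proof}

The $d$-th product in \eqref{eq:PU} is monic of degree $r-d$. So $P_{mn}$ determines the modes $U_{d,m-n}$.

\subsection{The Lax equation}
Define an operator $D$ of degree zero on $\pi_\beta$ by
\begin{align*}
\sigma D={}&-\frac12\sum_i\sum_{l,m\geqslant1}\big(a^i_{-l}a^i_{-m}a^i_{l+m}+a^i_{-l-m}a^i_la^i_m\big)\\
&+\sum_i\sum_{l\geqslant1}\Big(\frac{\hbar(l-1)}2-e_i\Big)a^i_{-l}a^i_l
+\hbar\sum_{i>j}\sum_{l\geqslant1}l\,a^i_{-l}a^j_l.
\end{align*}
For $j\in[1,r]$ and $i\in[0,r]$ we put
$$g^j_\pm=\sum_{l\geqslant1}l\,a^j_{\pm l}\,w^{\pm l},\qquad
H=D+u\theta-\frac\hbar2\,\theta(\theta+1),\qquad
H_i=H+\sum_{j\leqslant i}g^j_++\sum_{j>i}g^j_-.$$
Finally, let $X=a_{-1}+\gamma w$.

\begin{prop}\label{prop:lax}
We have $H_0P=PH_r$ and $XP=PX$.
\end{prop}

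\begin{proof}
The operator $X$ commutes with each $P_i$, because $[a_{-1},a^i]=-\sigma w$ and $[\gamma w,-\hbar\theta]=\sigma w$.

Let $\Sc_i\subset\pi_\beta((w^{-1}))[u]$ be the space of series whose coefficients have bounded degree in the first $i$ bosons. Then $P_i$ maps $\Sc_i$ to $\Sc_{i-1}$, and $H_i$ preserves $\Sc_i$. So it is enough to prove that $H_{i-1}P_i=P_iH_i$ as maps $\Sc_i\to\Sc_{i-1}$. The Heisenberg relations give
$$[D,a^i_l]=\frac l2\sum_{m\in\Z}:\!a^i_ma^i_{l-m}\!:-\,\frac\hbar2\,l\,(|l|-1)\,a^i_l-\hbar\, l\,|l|\sum_ja^j_l,$$
where the last sum is over $j<i$ if $l>0$ and over $j>i$ if $l<0$. Write $\dot f=[\theta,f]$, so that $\dot a^i=g^i_+-g^i_-$, and put $g=\sum_{j<i}g^j_++\sum_{j>i}g^j_-$. Then
\begin{align*}
[D,P_i]&=a^ig^i_+-g^i_-a^i+\frac\hbar2\big(\dot a^i-\dot g^i_+-\dot g^i_-\big)-\hbar\dot g,\\
[H-D,P_i]&=(g^i_+-g^i_-)(u-\hbar\theta)-\frac\hbar2\big(\dot a^i+\dot g^i_+-\dot g^i_-\big),\\
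[g,P_i]&=\hbar\dot g.
\end{align*}
Since $g^i_+(u-\hbar\theta)-\hbar\dot g^i_+=(u-\hbar\theta)g^i_+$, the sum of the three lines is $[H+g,P_i]=P_i\,g^i_+-g^i_-P_i$. This is the required identity.
\end{proof}

We regard these operators as matrices, in the same way as $P$. The matrix $H$ is diagonal, with $H_{00}=D$ and $H_{-1,-1}=D-u$. The matrix $H_0$ is upper triangular, i.e., its $(m,n)$ entry vanishes for $m>n$, and $H_r$ is lower triangular. Both have the diagonal part $H$, and
$$(H_0)_{-1,0}=a_{-1},\qquad(H_r)_{0,-1}=a_1.$$
The nonzero entries of $X$ are $X_{mm}=a_{-1}$ and $X_{m,m-1}=\gamma$.

\subsection{The Gauss decomposition}
The products of matrices below have upper triangular factors on the left and lower triangular factors on the right, with $X$ possibly inserted. In a given entry of such a product the summation indices are bounded below. On a given vector they are also bounded above, because $\pi_\beta$ vanishes in negative degrees. So these products are well defined and associative.

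\begin{lem}\label{lem:gauss}
There is a unique factorization $P=\Em\,\Ym\,\Fm$ such that $\Em$ is upper unitriangular, $\Ym$ is diagonal, $\Fm$ is lower unitriangular, the $(m,n)$ entries have degree $n-m$, and $\Em$, $u^{-r}\Ym$, $\Fm$ are power series in $u^{-1}$ with constant term $1$. Further,

(a) the coefficients of all entries preserve each $\Wc$-submodule of $\pi_\beta$,

(b) adding $1$ to both indices of an entry amounts to replacing $u$ by $u-\hbar$.
\end{lem}

\begin{proof}
By \eqref{eq:PU}, the series $u^{-r}P$ has constant term $1$. The coefficient of $u^{-j}$ in the equation $u^{-r}P=\Em\,(u^{-r}\Ym)\,\Fm$ expresses the sum of the $j$-th coefficients of the three factors in terms of $P$ and the earlier coefficients. The three summands are the strictly upper triangular, diagonal and strictly lower triangular parts of this sum. Existence, uniqueness and (a) follow by induction. Part (b) holds for $P$, hence for its factors by uniqueness.
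\end{proof}

We write
$$E(u)=\Em_{-1,0}=\sum_{j\geqslant0}E_ju^{-j-1},\qquad Y(u)=\Ym_{00},\qquad
F(u)=\Fm_{0,-1}=\sum_{j\geqslant0}F_ju^{-j-1}.$$

\begin{prop}\label{prop:rel}
We have $E_0=a_{-1}$ and $F_0=a_1$, and the following relations hold:
\begin{gather}
D\vac=0,\qquad Y(u)\vac=\prod_i(u+e_i)\vac,\tag{R1}\label{R1}\\
[D,Y(u)]=0,\qquad[D,E_j]=E_{j+1},\qquad[D,F_j]=-F_{j+1},\tag{R2}\label{R2}\\
Y(u)\,E_0\,Y(u)^{-1}=E_0+\gamma\big(E(u)-E(u-\hbar)\big),\tag{R3}\label{R3}\\
[F(u),E_0]=\gamma\big(Y(u)^{-1}\,Y(u+\hbar)-1\big).\tag{R4}\label{R4}
\end{gather}
\end{prop}

\begin{proof}
Since $\Fm_{m0}\vac=0$ for $m>0$, we have $Y(u)\vac=P_{00}\vac$. This gives \eqref{R1}. By Proposition \ref{prop:lax},
$$(\Em^{-1}H_0\,\Em)\,\Ym=\Ym\,(\Fm H_r\Fm^{-1}),\qquad
(\Em^{-1}X\,\Em)\,\Ym=\Ym\,(\Fm X\Fm^{-1}).$$
In the first equation, the left hand side is upper triangular and the right hand side is lower triangular. So both are diagonal, and
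$$H\Ym=\Ym H,\qquad H_0\,\Em=\Em H,\qquad\Fm H_r=H\Fm.$$
The entries $(0,0)$, $(-1,0)$, $(0,-1)$ of these three equations are respectively
$$[D,Y(u)]=0,\qquad uE(u)-[D,E(u)]=a_{-1},\qquad uF(u)+[D,F(u)]=a_1.$$
This gives $E_0$, $F_0$ and \eqref{R2}. By Lemma \ref{lem:gauss}(b) we have $\Em_{01}=E(u-\hbar)$ and $\Ym_{-1,-1}=Y(u+\hbar)$. So the entries $(0,0)$ and $(0,-1)$ of the equation involving $X$ are
$$\big(E_0+\gamma E(u)-\gamma E(u-\hbar)\big)\,Y(u)=Y(u)\,E_0,\qquad
\gamma\,Y(u+\hbar)=Y(u)\,\big(\gamma+[F(u),E_0]\big).$$
These are \eqref{R3} and \eqref{R4}.
\end{proof}

\section{Equivariant cohomology of the moduli space}\label{sec:geom}

\subsection{The fixed points}
Let $q,t,\chi_1,\dots,\chi_r$ be the characters of $\mathbb T$ of weights $x,y,e_1,\dots,e_r$. The fixed points $I_\lambda$ of $M_{r,n}$ are labelled by the $r$-partitions $\lambda$ of $n$. To a box $s$ of the $i$-th component, with coordinates $x(s),y(s)\geqslant0$, we attach a character and its weight
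$$\tau_s=\chi_i^{-1}q^{x(s)}t^{y(s)},\qquad c(s)=x(s)\,x+y(s)\,y-e_i.$$
Distinct boxes have distinct weights. Put
$$\tau_\lambda=\sum_{s\in\lambda}\tau_s,\qquad S_\lambda=\sum_i\chi_i^{-1}-(1-q)(1-t)\,\tau_\lambda.$$
By the ADHM description, the character of the tangent space at $I_\lambda$ is
\begin{equation}\label{eq:tangent}
T_\lambda=\tau_\lambda\,S_\emptyset^*+(qt)^{-1}\tau_\lambda^*\,S_\lambda,
\end{equation}
see \cite[thm.~2.11]{NY} and its proof. Here the star denotes the dual character. Let $\eu_\lambda$ be the Euler class of $T_\lambda$, and set $v_\lambda=\eu_\lambda^{-1}[I_\lambda]$. By the localization theorem the $v_\lambda$ form a basis of $\Lb$, and
\begin{equation}\label{eq:loc}
(v_\lambda,v_\mu)=\delta_{\lambda,\mu}\eu_\lambda^{-1},\qquad G_n=\sum_{|\lambda|=n}v_\lambda.
\end{equation}

Let $\Ac(\lambda)$ and $\Rc(\lambda)$ be the sets of addable and removable boxes of $\lambda$. For a single partition $\nu$, summing along the rows gives
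$$1-(1-q)(1-t)\sum_{s\in\nu}q^{x(s)}t^{y(s)}=q^{\nu_1}+\sum_{j\geqslant1}t^j\,(q^{\nu_{j+1}}-q^{\nu_j}).$$
Therefore
\begin{equation}\label{eq:S}
S_\lambda=\sum_{s\in\Ac(\lambda)}\tau_s-qt\sum_{s\in\Rc(\lambda)}\tau_s,\qquad|\Ac(\lambda)|=|\Rc(\lambda)|+r.
\end{equation}
There is no cancellation here, because an addable box is never the translate of a removable box by $(1,1)$. The two expressions for $S_\lambda$ give two expressions for one rational function,
\begin{equation}\label{eq:Y}
Y_\lambda(u)=\prod_i(u+e_i)\prod_{s\in\lambda}\zeta\big(u-c(s)\big)
=\frac{\prod_{s\in\Ac(\lambda)}(u-c(s))}{\prod_{s\in\Rc(\lambda)}(u-c(s)-\hbar)}.
\end{equation}
For $s\in\Ac(\lambda)$ we define two nonzero elements of $K$ by
$$\phi(\lambda,s)=\Res_{u=c(s)}Y_\lambda(u)^{-1},\qquad\psi(\lambda,s)=Y_\lambda\big(c(s)+\hbar\big).$$

\begin{lem}\label{lem:euler}
We have $\eu_{\lambda+s}/\eu_\lambda=(-1)^r\,\gamma\,\psi(\lambda,s)/\phi(\lambda,s)$.
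\end{lem}

\begin{proof}
From \eqref{eq:tangent} we get
$$T_{\lambda+s}-T_\lambda=\big(\tau_s\,S_\lambda^*-1\big)+\big((qt)^{-1}\tau_s^*\,S_{\lambda+s}+1\big).$$
By \eqref{eq:S} and \eqref{eq:Y}, the Euler class of the first summand is $\phi(\lambda,s)^{-1}$. The second summand has rank $r+1$, and the Euler class of its dual is $\Res_{u=c(s)}Y_{\lambda+s}(u+\hbar)$. By \eqref{eq:zeta}, this residue is $-\gamma\,\psi(\lambda,s)$.
\end{proof}

\subsection{The operators on $\Lb$}
Put $\vac=v_\emptyset$. We define operators on $\Lb$, with the same names and the same expansions in $u$ as in Section \ref{sec:miura}, by
\begin{equation}\label{eq:ops}
\begin{aligned}
D\,v_\lambda&=\sum_{s\in\lambda}c(s)\,v_\lambda,\qquad&
E(u)\,v_\lambda&=\gamma\sum_{s\in\Ac(\lambda)}\frac{\psi(\lambda,s)}{u-c(s)}\,v_{\lambda+s},\\
Y(u)\,v_\lambda&=Y_\lambda(u)\,v_\lambda,&
F(u)\,v_\lambda&=\sum_{s\in\Rc(\lambda)}\frac{\phi(\lambda-s,s)}{u-c(s)}\,v_{\lambda-s}.
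\end{aligned}
\end{equation}
A \emph{word} of length $n$ is an expression $E_{j_1}\cdots E_{j_n}\vac$. It can be evaluated both in $\pi_\beta$ and in $\Lb$.

\begin{prop}\label{prop:geom}
(a) The words span $\Lb$.

(b) We have $E_j^*=(-1)^rF_j$.

(c) We have $F(u)\,G_{n+1}=Y(u)^{-1}G_n$ for $n\geqslant0$.

(d) The relations \eqref{R1}--\eqref{R4} hold on $\Lb$.
\end{prop}

\begin{proof}
The $c(s)$ are distinct and the $\psi(\lambda,s)$ are nonzero. By Vandermonde, the span of the vectors $E_jv_\lambda$ contains each $v_{\lambda+s}$. This proves (a). Part (b) follows from \eqref{eq:loc} and Lemma \ref{lem:euler}. The coefficient of $v_\lambda$ in (c) is the partial fraction expansion of $Y_\lambda(u)^{-1}$.

The relations \eqref{R1} and \eqref{R2} are clear. The relation \eqref{R3} follows from \eqref{eq:zeta}, since $Y_{\lambda+s}(u)=\zeta(u-c(s))\,Y_\lambda(u)$. It remains to check \eqref{R4}.

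The off-diagonal coefficients of $F(u)E_0$ and $E_0F(u)$ vanish, except those from $v_{\mu+s'}$ to $v_{\mu+s}$, where $s\neq s'$ are addable boxes of an $r$-partition $\mu$. The corresponding coefficient of $[F(u),E_0]$ is
$$\frac{\gamma}{u-c(s')}\Big(\psi(\mu+s',s)\,\phi(\mu+s,s')-\psi(\mu,s)\,\phi(\mu,s')\Big).$$
Put $c=c(s')-c(s)$, which is not one of $0,x,y,\hbar$. We have $\psi(\mu+s',s)=\zeta(\hbar-c)\,\psi(\mu,s)$ and $\phi(\mu+s,s')=\zeta(c)^{-1}\phi(\mu,s')$. So the coefficient is zero by \eqref{eq:zeta}.

The diagonal coefficient of $[F(u),E_0]$ at $v_\lambda$ is $\gamma$ times
\begin{equation}\label{eq:diag}
\sum_{s\in\Ac(\lambda)}\frac{\phi(\lambda,s)\,\psi(\lambda,s)}{u-c(s)}
-\sum_{s\in\Rc(\lambda)}\frac{\phi(\lambda-s,s)\,\psi(\lambda-s,s)}{u-c(s)}.
\end{equation}
The function $f_\lambda(u)=Y_\lambda(u+\hbar)/Y_\lambda(u)$ equals $1$ at infinity. Its poles are simple and lie at the $c(s)$ with $s\in\Ac(\lambda)\cup\Rc(\lambda)$. For $s\in\Ac(\lambda)$ the residue is $\phi(\lambda,s)\psi(\lambda,s)$. For $s\in\Rc(\lambda)$ it is the opposite of the residue of $f_{\lambda-s}$, because the ratio $f_\lambda/f_{\lambda-s}=\zeta(c(s)-u)/\zeta(u-c(s))$ takes the value $-1$ at $c(s)$. Thus \eqref{eq:diag} equals $f_\lambda(u)-1$.
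\end{proof}

\section{The representation of $W_k(\gl_r)$ on $\Lb$}\label{sec:rep}

\subsection{From $\pi_\beta$ to $\Lb$}
The following is Theorem A.

\begin{theo}\label{thm:iso}
There is a unique graded isomorphism $\pi_\beta\to\Lb$ which takes $\vac$ to $\vac$ and commutes with $D$, $E(u)$, $Y(u)$ and $F(u)$.
\end{theo}

\begin{proof}
The relations \eqref{R1}--\eqref{R4} hold on both spaces. Applying $(\ad D)^j$ to \eqref{R3}, we express each coefficient of $Y(u)E_jY(u)^{-1}$ as a linear combination of the $E_i$. By \eqref{R4}, the operator $[F_i,E_0]$ is a polynomial in the coefficients of $Y(u)$, so it commutes with $D$. Since
$$[D,[F_i,E_j]]=[F_i,E_{j+1}]-[F_{i+1},E_j],$$
an induction on $j$ gives $[F_i,E_j]=[F_{i+j},E_0]$. Hence $D$, the coefficients of $Y(u)$ and the $F_i$ can be moved to the right in any word. They take it to a linear combination of words, by rules which are the same for $\pi_\beta$ and for $\Lb$.

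Suppose that a linear combination of words of length $n$ vanishes in $\pi_\beta$, and let $v$ be its value in $\Lb$. A product $F_{i_1}\cdots F_{i_n}$ takes this combination to a multiple of $\vac$, with the same scalar in both spaces. So all these products kill $v$. By Proposition \ref{prop:geom}(a),(b), the vector $v$ is orthogonal to $\Lb_n$, hence $v=0$.

We get a surjective map from the span of the words in $\pi_\beta$ onto $\Lb$, which commutes with all the operators. Both $\pi_\beta$ and $\Lb$ have dimension $p_r(n)$ in degree $n$. So the words span $\pi_\beta$ and the map is bijective.
\end{proof}

From now on we identify $\Lb$ with $\pi_\beta$. This defines the action of $\Wc$ on $\Lb$, and part (a) of the main theorem is the following.

\begin{cor}\label{cor:verma}
The $\Wc$-module $\Lb=\pi_\beta$ is irreducible and isomorphic to $M_\beta$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:geom}(a),(b), any nonzero vector is taken to a nonzero multiple of $\vac$ by a product of operators $F_j$, and $\vac$ generates $\Lb$ under the $E_j$. So $\Lb$ is irreducible by Lemma \ref{lem:gauss}(a). The canonical map $M_\beta\to\pi_\beta$ is therefore surjective. It is injective by the dimension bound in Section \ref{sec:verma}.
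\end{proof}

\begin{rem}
The operator $D$ is the cup product with the first Chern class of the tautological bundle. In the notation of \cite{SV} for the Hecke correspondences, we have $E_j=-xy\,f_{1,j}$ and $F_j=(-1)^{r+1}xy\,f_{-1,j}$. So the action above is the one of \cite{SV}, up to a rescaling of the graded pieces.
\end{rem}

\subsection{The pairing}
We now prove part (b) of the main theorem and the first formula of Theorem B.

\begin{prop}\label{prop:unitary}
We have $\PW_{d,-l}^*=(-1)^{rl}\,\PW_{d,l}$ and $P_{mn}^*=(-1)^{r(m-n)}P_{nm}$.
\end{prop}

\begin{proof}
Let $\beta'$ and $P'$ be obtained from $\beta$ and $P$ by reversing the order of $e_1,\dots,e_r$. By \cite[thm.~5.2.1]{FHL}, the graded dual of a module over a vertex operator algebra is again a module, in which $v(z)$ acts by the transpose of $(e^{zL_1}(-z^{-2})^{L_0}v)(z^{-1})$. Apply this to the $\pi_0$-module $\pi_{\beta'}$ and twist the result by $\vartheta$. By \eqref{eq:L1}, the mode $b^{(i)}_l$ then acts by the transpose of
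$$b^{(r+1-i)}_{-l}+\delta_{l,0}\,(r+1-2i)\,Q.$$
Since $\beta'_{r+1-i}+(r+1-2i)Q=\beta_i$, this module is $\pi_\beta$. So there is a perfect graded pairing $\langle\bullet,\bullet\rangle:\pi_\beta\times\pi_{\beta'}\to K$, equal to $1$ on the vacua, for which the adjoint of $a^i_l$ is $a^{r+1-i}_{-l}$ for all $l\in\Z$. Hence the adjoint of $P_{mn}$ is $P'_{nm}$. By \eqref{eq:qp}, the adjoint of $\PW_{d,-l}$ is $\PW_{d,l}$.

Corollary \ref{cor:verma} applies also to $\beta'$. The modules $\pi_\beta$ and $\pi_{\beta'}$ have the same highest weight, because the eigenvalue $\prod_i(u+e_i)$ of $P_{00}$ on the vacuum is symmetric. So we may identify them as $\Wc$-modules, and then $P'=P$ by \eqref{eq:PU}. Thus $\langle\bullet,\bullet\rangle$ becomes a form on $\Lb$, and $P$ is fixed by the operation of transposing a matrix and taking the adjoints of its entries. By the uniqueness in Lemma \ref{lem:gauss}, this operation takes $\Em$ to $\Fm$. So the adjoint of $E_j$ is $F_j$.

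By Proposition \ref{prop:geom}(b), the form equal to $(-1)^{rn}(\bullet,\bullet)$ on $\Lb_n$ has the same property, and it takes the value $1$ on the vacuum. Since the words span $\Lb$, it coincides with $\langle\bullet,\bullet\rangle$.
\end{proof}

\begin{rem}
In the 2012 preprint version of \cite[sec.~8.11]{SV}, the adjunction formula is displayed for the fields $W_d$, with the sign $(-1)^{rl+d}$ when $d\geqslant2$. It agrees with ours for $d\leqslant2$. For $d\geqslant3$ it must be replaced by Proposition \ref{prop:unitary}. Indeed, $W_d$ need not be quasi-primary, and $W_{d,0}$ cannot be skew-adjoint because its eigenvalue on $\vac$ is nonzero.
\end{rem}

\section{The Gaiotto state}\label{sec:gaiotto}

\subsection{The truncated matrix}
Fix $N\geqslant0$. Let $\Vb$ be the finite dimensional space of columns $(f_0,\dots,f_N)$ with $f_m\in\Lb_{N-m}$. Keeping the rows and columns $0,\dots,N$ of our matrices, we get operators $\bar P$, $\bar\Em$, $\bar\Ym$, $\bar\Fm$ on $\Vb((u^{-1}))$. The first one is a monic polynomial of degree $r$ in $u$. Since $\Em$ is upper triangular and $\Lb$ vanishes in negative degrees, we have
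$$\bar P=\bar\Em\,\bar\Ym\,\bar\Fm,\qquad
(P_{m,-1}\,g)_m=\bar\Em\,\bar\Ym\,(\Fm_{m,-1}\,g)_m,\qquad g\in\Lb_{N+1}.$$
For $f\in\Vb[u]$, let $\Phi(f)\in\Lb_N((u^{-1}))$ be the component of index $0$ of $\bar P^{-1}f$. The column $0$ of $\bar\Em^{-1}$ and the row $0$ of $\bar\Fm^{-1}$ are $(1,0,\dots,0)$. Therefore
\begin{equation}\label{eq:Phi}
\Phi(f_0,0,\dots,0)=Y(u)^{-1}f_0,\qquad\Phi\big((P_{m,-1}\,g)_m\big)=F(u)\,g.
\end{equation}

\begin{lem}\label{lem:inj}
The map $\Phi$ is injective on the space $\Vb[u]_{<r}$ of polynomials of degree $<r$.
\end{lem}

\begin{proof}
Let $|\lambda|=N$ and $p\in K[u]$. Euclidean division gives
$$(p\,v_\lambda,0,\dots,0)=\bar Pf'+f,\qquad f'\in\Vb[u],\quad f\in\Vb[u]_{<r}.$$
By \eqref{eq:Phi} we have $p\,Y_\lambda^{-1}v_\lambda=f'_0+\Phi(f)$, and $\Phi(f)$ involves only negative powers of $u$. So $\Phi(f)$ is the polar part of $p\,Y_\lambda^{-1}v_\lambda$. Now $Y_\lambda^{-1}$ has a simple pole at $c(s)$ for each $s\in\Ac(\lambda)$, and $p$ is arbitrary. Hence $\Phi(\Vb[u]_{<r})$ contains the linearly independent vectors
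$$v_\lambda/(u-c(s)),\qquad|\lambda|=N,\quad s\in\Ac(\lambda).$$
Let $\alpha_N$ be their number, and put $\alpha_{-1}=0$. There are $\alpha_{N-1}$ pairs $(\lambda,s)$ with $|\lambda|=N$ and $s\in\Rc(\lambda)$. So \eqref{eq:S} gives $\alpha_N=\alpha_{N-1}+r\dim\Lb_N$. Thus $\alpha_N=r\dim\Vb=\dim\Vb[u]_{<r}$.
\end{proof}

\subsection{The Whittaker condition}
The next proposition completes the proof of Theorem B.

\begin{prop}\label{prop:whit}
We have $P_{mn}\,G=\delta_{m,n+1}\,G$ for $m>n$. Equivalently, we have
$$U_{d,l}\,G=\delta_{d,r}\,\delta_{l,1}\,y^{-r}\,G,\qquad d\in[1,r],\quad l\geqslant1.$$
\end{prop}

\begin{proof}
By \eqref{eq:PU}, the off-diagonal entries of $P$ have degree $<r$ in $u$. So the column
$$f=\big(P_{m,-1}\,G_{N+1}-\delta_{m,0}\,G_N\big)_{0\leqslant m\leqslant N}$$
lies in $\Vb[u]_{<r}$. By \eqref{eq:Phi} and Proposition \ref{prop:geom}(c),
$$\Phi(f)=F(u)\,G_{N+1}-Y(u)^{-1}G_N=0.$$
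Hence $f=0$ by Lemma \ref{lem:inj}. As $N$ is arbitrary, this is the first claim for $n=-1$. By \eqref{eq:PU} it implies the formula for the $U_{d,l}$, which implies the first claim for all $n$.
\end{proof}

It remains to change the generators. Recall the subspace $C$ from Section \ref{sec:gen}.

\begin{lem}\label{lem:C}
Let $v\in\Wc_d$ with $d\leqslant r$. If $d<r$ or $v\in C$, then $v_l\,G=0$ for all $l\geqslant1$.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. By \eqref{eq:C} and Proposition \ref{prop:whit}, we may assume that $v\in C$. If $v$ is the derivative of $v'$, then $v_l$ is a multiple of $v'_l$ and the induction hypothesis applies. Suppose that $v$ is the normally ordered product of two vectors $v',v''$ of positive weight. Then $v_l$ is a sum, finite on each $G_n$, of products of $v'_j$ and $v''_{l-j}$ in some order. One of the two indices is positive, and the corresponding factor kills $G_n$ by induction. Moving it to the right produces at most a commutator. This commutator is a linear combination of $l$-th modes of vectors of weight $<d$, so it also kills $G_n$.
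\end{proof}

\begin{proof}[Proof of part (c) of the main theorem]
We have $\PW_1=W_1=U_1$. For $d\geqslant2$, both $W_d$ and $\PW_d$ lie in $-\kappa\,U_d+C$, and we have $-\kappa\,y^{-r}=y^{1-r}x^{-1}$. So the Whittaker condition follows from Proposition \ref{prop:whit} and Lemma \ref{lem:C}.

Let $G'\in\prod_n\Lb_n$ be another solution. Subtracting a multiple of $G$, we may assume that $G'_0=0$. If $G'\neq0$, then its lowest nonzero component has positive degree and is killed by the positive modes of all generators. This contradicts the irreducibility of $\Lb$.
\end{proof}

\end{document}
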